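\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof of Generic Transversality]
{A Short Proof of Generic Transversality of Minimal Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
White proved that for a generic smooth metric in any conformal class, all
simple closed minimal immersions are strongly self-transverse and strongly
transverse to a given submanifold. We give a short proof that uses neither the
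Bumpy Metrics Theorem nor Runge approximation. The minimal surface equation and
the incidence condition are treated as a single Fredholm equation. Its
linearization is surjective by duality, and the classical Sard theorem
finishes the argument.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the following theorem of White~\cite{W19}:

\begin{theorem}\label{main}
Let $(N,g_0)$ be a smooth Riemannian manifold and let $\Gamma\subset N$ be a
smooth submanifold. For generic $\gamma\in C^\infty(N)$, every simple
$e^\gamma g_0$-minimal immersion of a closed manifold into $N$ is
\begin{enumerate}[\upshape (1)]
\item transverse to $\Gamma$, and
\item self-transverse.
\end{enumerate}
\end{theorem}

Here $C^\infty(N)$ has the topology of smooth convergence on compact sets, and
{\bf generic} means outside a meager set. We call $F:M\to N$ {\bf simple} if
the set
\[
   U=\{q\in M: F^{-1}(F(q))=\{q\}\}
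\]
meets every component of $M$. This hypothesis excludes, for example, a closed
geodesic traversed twice. We call $F$ {\bf self-transverse} if, whenever two
distinct points have the same image, the corresponding tangent planes together
span the tangent space of $N$. The domain $M$ has positive dimension, but it
need not be connected or orientable. Neither $N$ nor $\Gamma$ need be compact,
and $\Gamma$ need not be a closed subset of $N$.

White's theorem also has a form that controls points of every multiplicity.
Let $\Omega^kM$ be the set of $k$-tuples of distinct points of $M$, let
$\Delta^k\Gamma\subset N^k$ be the diagonal of $\Gamma^k$, and define
\[
   F^k:\Omega^kM\to N^k,\qquad F^k(x_1,\dots,x_k)=(F(x_1),\dots,F(x_k)).
\]
We say that $F$ is {\bf strongly transverse} to $\Gamma$ if $F^k$ is transverse
to $\Delta^k\Gamma$ for all $k\ge1$, and {\bf strongly self-transverse} if this
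holds with $\Gamma=N$.

\begin{theorem}\label{strong}
For generic $\gamma$, the immersions in Theorem~\ref{main} are strongly
transverse to $\Gamma$ and strongly self-transverse.
\end{theorem}

The cases $k=1$ and $k=2$ give Theorem~\ref{main}.

The proof in~\cite{W19} begins by using the Bumpy Metrics
Theorem~\cite{W91,W17} to discard immersions with Jacobi fields. It then
constructs approximate Jacobi fields with prescribed values, by means of a local
existence lemma and Lax's Runge theorem~\cite{Lax}. A compactness argument
selects finitely many such fields that serve for all $k$-fold points at once.
These are integrated to a family of minimal immersions, to which the parametric
transversality theorem is applied. Moore's results on crossings of
two-dimensional minimal surfaces (\cite[Theorem~5.1.2]{M17}, \cite{M20})
likewise rest on a bumpy metrics theorem. Jiao and Zou~\cite[Appendix~B]{JZ}
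have recently obtained an analog of Theorem~\ref{strong} for surfaces in
$3$-manifolds with generic anisotropic integrands.

We instead regard the points $x_1,\dots,x_k$ as unknowns along with the
immersion, and we linearize the equation and the incidence condition together,
at one $k$-tuple. The Jacobi operator never has to be inverted, so Jacobi fields
cause no trouble. Nothing has to be constructed either: an element of the
cokernel would be a distribution with finite support, and comparing orders shows
that it is zero (\S\ref{linear-section}). One application of Sard's theorem then
gives Theorem~\ref{strong} directly for smooth metrics
(\S\ref{transversality-section}). The only substantial tools besides Sard's
theorem are the implicit function theorem, basic linear elliptic theory, and
unique continuation. The Bumpy Metrics Theorem for simple immersions comes out
as the case $k=0$.

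The ingredients have been used before. Varying the conformal factor along the
injective part of $F$ is White's device. The argument with point-supported
distributions is adapted from the work of Oh and Zhu~\cite{OZ} and Oh~\cite{Oh}
on pseudoholomorphic curves; see also~\cite[\S3.4]{MS}. Duality with unique
continuation is also what lies behind Lax's theorem. The use of Sard's theorem
follows Smale~\cite{Sm} and Abraham and Robbin~\cite{AR}. What is offered here
is their combination into a short, self-contained proof.

Closed geodesics need a little care, because a finite set can disconnect a
circle. For that reason the interpolation theorem of~\cite[\S10]{W19}, which
allows an arbitrarily small open set in place of $U$, requires $\dim M\ge 2$.
By working with all of $U$, we cover every dimension.

The proof is complete at the end of \S\ref{transversality-section}. The last two
sections show that it also applies to prescribed mean curvature hypersurfaces,
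and to the conditions on tangent planes that arise in the regularity theory of
two-dimensional area-minimizing cycles.

\section{The Mean Curvature Operator}\label{operator-section}

In this section and the next, $g$ is a smooth metric on $N$ and $F:M\to N$ is a
simple $g$-minimal immersion of a closed $m$-manifold, with normal bundle $\nu$.
Fix an integer $s>m/2$ and consider the Sobolev spaces of sections
\[
    X=W^{s+2,2}(\nu),\qquad Y=W^{s,2}(\nu).
\]
They are separable Hilbert spaces, and $X\subset C^2$. For $u$ near $0$ in $X$,
the map
\[
    F_u(p)=\exp_{F(p)}u(p)
\]
is an immersion. Up to reparametrization, every smooth map near $F$ has this
form:
\begin{equation}\label{graph}
\text{as $F'\to F$ smoothly, $F'=F_u\circ\psi$ with $u\to0$ and
$\psi\to\mathrm{id}_M$ smoothly.}
\end{equation}
Indeed, $\exp:\nu\to N$ is a local diffeomorphism near the zero section, so $F'$
lifts to a map $\widetilde F:M\to\nu$ close to the zero section. Let $\psi$ be
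$\widetilde F$ followed by the projection to $M$, and let
$u=\widetilde F\circ\psi^{-1}$.

Let $\vec H_u$ be the mean curvature vector of $F_u$ in the metric $g$. In the
metric $e^\gamma g$, the mean curvature vector is $e^{-\gamma}$ times
\begin{equation}\label{conformal}
    \vec H_u-\frac m2(\nabla\gamma)^\perp ,
\end{equation}
where $\perp$ denotes the component normal to $F_u$. Define
$H(\gamma,u)(p)\in\nu_p$ by parallel transporting~\eqref{conformal} from
$F_u(p)$ back to $F(p)$ along $t\mapsto F_{tu}(p)$ and projecting to $\nu_p$.
For small $u$ this operation is injective on the normal space of $F_u$. Hence
\[
   H(\gamma,u)=0\quad\Longleftrightarrow\quad
   \text{$F_u$ is $e^\gamma g$-minimal.}
\]

The vector $H(\gamma,u)(p)$ is a smooth function of the $2$-jet of $u$ at $p$
and the $1$-jet of $\gamma$ at $F_u(p)$. Since $s>m/2$, composition with smooth
functions acts smoothly on $W^{s,2}$. Thus $H$ takes values in $Y$, and for any
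finite-dimensional subspace $E\subset C^\infty(N)$, the map
$(e,u)\mapsto H(\gamma+e,u)$ is smooth for $e\in E$ and $u$ near $0$ in $X$.
This map and its derivative are jointly continuous in $(\gamma,e,u)$.

At the origin,
\begin{equation}\label{linearization}
    DH(0,0)(\phi,u)=G\phi+Ju,\qquad G\phi=-\frac m2(\nabla\phi)^\perp .
\end{equation}
Here $J$ is the Jacobi operator. It is formally self-adjoint and differs from
the Laplacian of $\nu$ by a term of order zero. In particular, $J:X\to Y$ is
Fredholm of index $0$.

\section{The Linearized Equation}\label{linear-section}

\begin{lemma}\label{U-lemma}
The set $U$ of points where $F$ is injective is open, and:
\begin{enumerate}[\upshape (1)]
\item\label{U-G} every smooth section of $\nu$ with compact support in $U$ is
  $G\phi$ for some $\phi\in C^\infty(N)$ that vanishes on $F(M)$;
\item\label{U-meets} if $S\subset M$ is finite, then $U$ meets every component
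  of $M\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q\in U$, and let $V$ be an open neighborhood of $q$ on which $F$ is an
embedding. Then $W=N\setminus F(M\setminus V)$ is an open neighborhood of $F(q)$
that meets $F(M)$ in a single embedded sheet. So $F^{-1}(W)\subset U$, and $U$
is open. If $f$ has compact support in $F^{-1}(W)$, define $\phi$ in a tubular
neighborhood of that sheet by
\[
    \phi(\exp_{F(p)}v)=-\frac2m\,\chi(|v|)\,\langle f(p),v\rangle
    \qquad (v\in\nu_p),
\]
where $\chi$ has small support and equals $1$ near $0$. Extend $\phi$ by zero.
Then $G\phi=f$, and \eqref{U-G} follows by a partition of unity.

If $m\ge2$, then \eqref{U-meets} holds because a finite set cannot disconnect a
component of $M$. If $m=1$, we show that $M\setminus U$ is finite. Suppose two
distinct points have the same image and the same tangent line. By uniqueness of
geodesics, their components have unit speed parametrizations $a,b:\RR\to M$ with
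$a(0)\ne b(0)$ and $F\circ a=F\circ b$. The set $\{t:a(t)=b(t)\}$ is closed, and
it is open because $F$ is locally injective, so it is empty. Then the component
$a(\RR)$ misses $U$, contrary to simplicity. Thus distinct branches are never
tangent, and the compact set $\{(p,p')\in\Omega^2M: F(p)=F(p')\}$ is discrete,
hence finite.
\end{proof}

We use Aronszajn's unique continuation theorem~\cite{Ar} in the following form:
\emph{if $Jw=0$ on a connected open set, and $w$ vanishes on a nonempty open
subset of it, then $w$ vanishes on all of it.} The theorem applies to systems
like this one, whose principal part is a scalar Laplacian. For $m=1$ it is
uniqueness for ordinary differential equations.

Fix a finite set $S=\{x_1,\dots,x_k\}\subset M$, and let
\[
    \ell(u)=\bigl(u(x_i),\nabla u(x_i)\bigr)_{i=1}^k .
\]
Then $\ell$ maps the smooth sections of $\nu$ onto the finite-dimensional space
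$\Lambda=\bigoplus_i(\nu_{x_i}\oplus\Hom(T_{x_i}M,\nu_{x_i}))$. (The derivatives
are needed only in \S\ref{planes-section}.)

\begin{proposition}\label{onto}
There is a finite-dimensional subspace $E\subset C^\infty(N)$ such that
\[
     L(\phi,u)=\bigl(G\phi+Ju,\ \ell(u)\bigr)
\]
maps $E\times X$ onto $Y\times\Lambda$.
\end{proposition}

\begin{proof}
Since $J$ is Fredholm, $L(\{0\}\times X)$ is closed and has finite codimension.
The larger space $L(C^\infty(N)\times X)$ is therefore closed, and it equals
$L(E\times X)$ for some finite-dimensional $E$. So it suffices to show that a
functional $(w,\lambda)\in Y^*\times\Lambda^*$ that annihilates it is zero.
Regard $w$ as a distributional section of $\nu$.

Taking $u=0$ and using Lemma~\ref{U-lemma}\eqref{U-G}, we see that $w=0$ on $U$.
Taking $\phi=0$ gives
\begin{equation}\label{dual}
      Jw=-\lambda\circ\ell .
\end{equation}
The right side is a combination of Dirac masses at the $x_i$ and their first
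derivatives. Thus $Jw=0$ on $M\setminus S$, and $w$ is smooth there by elliptic
regularity. By Lemma~\ref{U-lemma}\eqref{U-meets} and unique continuation, $w=0$
on $M\setminus S$.

A distribution supported at a point is a finite combination of derivatives of
the Dirac mass $\delta$ there \cite[Theorem~6.25]{Ru}. So in normal coordinates
at $x_i$ and a local frame for $\nu$, we have $w=P(\partial)\delta$ for a
vector-valued polynomial $P$. Suppose $P\neq0$, and let $P_d$ be its leading
homogeneous part, of degree $d$. Then $Jw=Q(\partial)\delta$, where $Q$ has
leading part $|\xi|^2P_d(\xi)$, of degree $d+2\ge2$. This
contradicts~\eqref{dual}. Hence $w=0$, and then $\lambda=0$ by~\eqref{dual}.
\end{proof}

\section{The Transversality Theorem}\label{transversality-section}

Theorems~\ref{main} and~\ref{strong} follow by applying the next theorem to the
countably many submanifolds $\Delta^k\Gamma$ and $\Delta^kN$.

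\begin{theorem}\label{general}
Let $Z$ be a smooth submanifold of $N^k$. For generic $\gamma\in C^\infty(N)$,
every simple $e^\gamma g_0$-minimal immersion $F$ of a closed manifold has $F^k$
transverse to $Z$.
\end{theorem}

\begin{proof}
There are only countably many closed manifolds up to diffeomorphism, so we may
fix the domain $M$. Let $m=\dim M$. Call
\[
    (\gamma,F,x)\in C^\infty(N)\times C^\infty(M,N)\times\Omega^kM
\]
{\bf bad} if $F$ is a simple $e^\gamma g_0$-minimal immersion and $F^k$ fails to
be transverse to $Z$ at $x$. The space of bad triples is second countable. It is
therefore enough to show that the bad triples near any given one have their
$\gamma$'s in a nowhere dense set. After changing the background metric, we may
take the given triple to be $(0,F,x)$. We use the notation of
\S\ref{operator-section} and \S\ref{linear-section} with $g=g_0$,
$S=\{x_1,\dots,x_k\}$, and $s=(k+1)m$. By the Sobolev embedding theorem,
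$X\subset C^{r+1}$, where $r=km+1$.

Near $F^k(x)$, write $Z$ as the zero set of a submersion $\zeta$ to $\RR^c$.
Identify a neighborhood of $x$ in $\Omega^kM$ with an open subset of $\RR^{km}$.
For $z=(u,y)$ near $(0,x)$ in $X\times\RR^{km}$, set
\[
    \Phi(\gamma,z)=\bigl(H(\gamma,u),\ \zeta(F_u^k(y))\bigr)\in Y\times\RR^c .
\]
The second component is $C^r$, because the evaluation map $(u,p)\mapsto u(p)$ is
$C^r$ on $C^r(\nu)\times M$.

Let $E$ be as in Proposition~\ref{onto}. The derivative of $\Phi$ at $\gamma=0$,
$z=(0,x)$ is
\[
   (\phi,u,\xi)\mapsto
   \Bigl(G\phi+Ju,\ D\zeta\bigl((u(x_i)+DF(x_i)\xi_i)_{i=1}^k\bigr)\Bigr).
\]
By Proposition~\ref{onto}, we can prescribe $G\phi+Ju$ and the normal vectors
$u(x_i)$ arbitrarily, with $\phi\in E$. The $\xi_i$ supply arbitrary tangent
vectors. So this derivative maps $E\times X\times\RR^{km}$ onto $Y\times\RR^c$.
Surjectivity and the Fredholm index are stable under small perturbations. Hence
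there are open neighborhoods $O\subset C^\infty(N)$ of $0$ and
$B\subset X\times\RR^{km}$ of $(0,x)$ such that, at every point of $O\times B$,
\begin{enumerate}[\upshape (a)]
\item $D\Phi$ maps $E\times X\times\RR^{km}$ onto $Y\times\RR^c$, and
\item $D_uH:X\to Y$ is Fredholm of index $0$.
\end{enumerate}

Let $K$ be the closure in $X\times\RR^{km}$ of
\[
    \{(u,y): \|u\|_{W^{s+3,2}}<\eps,\ |y-x|<\eps\},
\]
with $\eps>0$ so small that $K\subset B$. By Rellich's theorem, $K$ is compact.
Define
\[
   A=\{\gamma\in O:\ \text{for some $z\in K$, $\Phi(\gamma,z)=0$ and
   $D_z\Phi(\gamma,z)$ is not onto}\}.
\]
Two claims complete the proof.

\begin{claim}\label{claim-bad}
If $(\gamma,F',x')$ is a bad triple close enough to $(0,F,x)$, then
$\gamma\in A$.
\end{claim}

Write $F'=F_u\circ\psi$ as in~\eqref{graph}, and let $y_i=\psi(x_i')$. Then
$z=(u,y)\in K$ and $\Phi(\gamma,z)=0$. Suppose $D_z\Phi(\gamma,z)$ were onto.
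Then $D_uH(\gamma,u)$ would be onto, and so injective by~(b). Given $v\in\RR^c$,
a solution $(\dot u,\dot y)$ of $D_z\Phi(\dot u,\dot y)=(0,v)$ would then have
$\dot u=0$, and therefore $D(\zeta\circ F_u^k)\dot y=v$. Thus $F_u^k$ would be
transverse to $Z$ at $y$, which is impossible because the triple is bad.

\begin{claim}\label{claim-sard}
The set $A$ is nowhere dense.
\end{claim}

Since $K$ is compact and surjectivity is an open condition, $A$ is relatively
closed in $O$. We show that it has no interior. Fix $\gamma\in O$ and let
\[
   \Sigma=\{(e,z)\in E\times B:\ \gamma+e\in O,\ \Phi(\gamma+e,z)=0\}.
\]
By (a), (b), and the implicit function theorem, $\Sigma$ is a $C^r$ manifold of
dimension $\dim E+km-c$, possibly empty. It is second countable because $X$ is
separable. Sard's theorem~\cite{Sa} says that the critical values of a $C^r$ map
from such a manifold to $E$ have measure zero provided
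$r>\max(0,\dim\Sigma-\dim E)$. That holds by our choice of $r$. So the
projection $\Sigma\to E$ has regular values $e$ arbitrarily close to $0$.

Let $e$ be a regular value and let $(e,z)\in\Sigma$. For each $\phi\in E$ there
is a vector $(\phi,\dot z)$ tangent to $\Sigma$ at $(e,z)$; that is,
$D_\gamma\Phi\,\phi=-D_z\Phi\,\dot z$. Thus the range of $D_z\Phi$ contains
$D_\gamma\Phi(E)$, and by~(a), $D_z\Phi(\gamma+e,z)$ is onto. Therefore
$\gamma+e\notin A$. This proves Claim~\ref{claim-sard} and the theorem.
\end{proof}

\begin{remark}
Take $k=0$, so that $\Phi=H$, and call $(\gamma,F)$ bad if $F$ is a simple
$e^\gamma g_0$-minimal immersion with a nonzero Jacobi field. A Jacobi field of
$F_u$ gives a nonzero element of the kernel of $D_uH(\gamma,u)$, so
Claim~\ref{claim-bad} holds by~(b). The rest of the proof is unchanged, and it
yields the Bumpy Metrics Theorem for simple immersions.
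\end{remark}

\section{Prescribed Mean Curvature Hypersurfaces}\label{pmc-section}

Let $N$ be oriented and of dimension $m+1$, and let $h\in C^\infty(N)$. An
immersion of an oriented $m$-manifold has {\bf prescribed mean curvature $h$} if
its mean curvature vector is $-h$ times its oriented unit normal. The following
version of White's theorem is the one used in Zhou's proof of the multiplicity
one conjecture~\cite{Zh}.

\begin{theorem}\label{pmc}
If $m\ge2$, then Theorems~\ref{main}, \ref{strong}, and~\ref{general} hold for
simple immersions of closed oriented $m$-manifolds that have prescribed mean
curvature $h$ with respect to $e^\gamma g_0$.
\end{theorem}

\begin{proof}
Add $e^{\gamma/2}h\,n_u$ to~\eqref{conformal}, where $n_u$ is the oriented
$g$-unit normal of $F_u$. In~\eqref{linearization}, $J$ is still the Laplacian
plus a self-adjoint term of order zero, and $G\phi$ acquires the term
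$\frac12\phi h\,n_0$. That term vanishes for the functions $\phi$ in
Lemma~\ref{U-lemma}\eqref{U-G}, and for $m\ge2$ the proof of that lemma makes no
other use of the equation. The maps $\psi$ in~\eqref{graph} preserve
orientation. So the proofs of Proposition~\ref{onto} and Theorem~\ref{general}
apply as they stand.
\end{proof}

\section{Tangent Planes and Area-Minimizing Cycles}\label{planes-section}

Let $\Gg\to N$ be the bundle of $m$-dimensional subspaces of $TN$. For an
immersion $F$ of an $m$-manifold $M$, let $\tau_F:M\to\Gg$ assign to each point
its tangent plane.

\begin{theorem}\label{planes}
Let $Z$ be a smooth submanifold of $\Gg^k$. For generic $\gamma$, every simple
$e^\gamma g_0$-minimal immersion $F$ of a closed $m$-manifold has
$\tau_F^k:\Omega^kM\to\Gg^k$ transverse to $Z$.
\end{theorem}

\begin{proof}
Replace $F_u$ by $\tau_{F_u}$ in the second component of $\Phi$. That component
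is still $C^r$, since $X\subset C^{r+1}$. The derivative of
$(u,p)\mapsto\tau_{F_u}(p)$ at $(0,x_i)$, applied to $(u,\xi_i)$, depends only
on $u(x_i)$, $\nabla u(x_i)$, and $\xi_i$, and it is onto. Indeed, $u(x_i)$ and
$\xi_i$ move the base point in any direction. When both vanish, the derivative
is $\nabla u(x_i)$, an arbitrary element of the tangent space
$\Hom(T_{x_i}M,\nu_{x_i})$ of the fiber. Thus Proposition~\ref{onto} again
gives~(a), and the rest of the proof of Theorem~\ref{general} is unchanged.
\end{proof}

\begin{corollary}[\cite{W19}; see also \cite{M20}]\label{complex}
For generic $\gamma$, every simple $e^\gamma g_0$-minimal immersion of a closed
surface has the following properties. If $\dim N>4$, it is an embedding. If
$\dim N=4$, then at no self-intersection are the tangent planes of two sheets
both invariant under one orthogonal complex structure.
\end{corollary}

\begin{proof}
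Since $\dim\Omega^2M=4$, a map from $\Omega^2M$ that is transverse to a
submanifold of codimension greater than $4$ misses it. If $\dim N>4$, apply this
to $\Delta^2N$.

If $\dim N=4$, we may assume by Theorem~\ref{main} that the two planes $P$ and
$P'$ are transverse. Then $P'$ is the graph of a linear map $T:P^\perp\to P$. If
both planes are invariant under an orthogonal complex structure, then $T$ is
complex linear, so it is zero or a similarity. These conditions on $(P,P')$
depend only on the conformal class of $g_0$. They define submanifolds of $\Gg^2$
of codimensions $8$ and $6$, to which we apply Theorem~\ref{planes}.
\end{proof}

Corollary~\ref{complex} is the transversality input to White's theorem that
two-dimensional area-minimizing cycles generically have smoothly embedded
support. The other inputs are the regularity theory for such cycles, Moore's
theorem on the generic absence of branch points, and Morgan's description of
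area-minimizing pairs of planes. For these, and for the deduction, we refer
to~\cite[\S12]{W19}.

\end{document}
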